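\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\dl}{\textsc{DoubleLeaf}\xspace}
\newcommand{\mrg}{\textsc{MRG}\xspace}
\newcommand{\mingreedy}{\textsc{MinGreedy}\xspace}
\newcommand{\ranking}{\textsc{Ranking}\xspace}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Greedy Matching: The Exact Value of Degree Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical greedy matching algorithms of Tinhofer and of Karp and Sipser choose a node according to the current degrees and match it to a random neighbor. Besser and Poloczek showed that choosing a node of minimum degree gives only the trivial ratio~$\frac12$ in the worst case. We ask what the best use of the degrees can achieve.

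On locally tree-like graphs, i.e.\ graphs of bounded degree and large girth, the answer is exactly $\frac{31}{48}\approx0.646$. It is attained by a linear time algorithm that chooses a random node and counts nodes of degree one twice.

The matching inapproximability bound holds for every randomized rule, even one with unlimited computational power that remembers the degrees of all nodes in all rounds. It applies to general graphs as well, where the best previous bound for this class was~$\frac56$. As a consequence, the \ranking algorithm, which ignores degrees, is strictly better on locally tree-like graphs than every such rule.
\end{abstract}

\section{Introduction}
Many greedy algorithms for maximum cardinality matching follow one scheme. In each round they choose a non-isolated node, the \emph{first endpoint}, match it to a uniformly random neighbor, and remove both nodes. Tinhofer~\cite{tin} proposed three such algorithms. \textsc{Greedy} chooses the first endpoint with probability proportional to its degree, \mrg chooses it uniformly, and \mingreedy chooses it among the nodes of minimum degree. The algorithm of Karp and Sipser~\cite{ks} chooses a node of degree one if possible and otherwise behaves like \textsc{Greedy}.

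On sparse random graphs the degrees are very useful~\cite{ks,frs}. In the worst case they can mislead. \textsc{Greedy} has approximation ratio~$\frac12$~\cite{df}, and Besser and Poloczek~\cite{bp} proved the same for \mingreedy. In contrast \mrg beats~$\frac12$~\cite{adfs}; Tang, Wu, and Zhang~\cite{twz} showed a ratio of $0.531$ on general graphs and $0.639$ on bipartite graphs. These results concern individual algorithms. They leave open whether a more careful use of the degrees gives a much better guarantee.

We call an algorithm a \emph{degree rule} if it follows the scheme above and chooses the first endpoint from the present and past degrees in an arbitrary way. The six-node graph of~\cite{bp} shows that no degree rule has a ratio above~$\frac56$. We determine the best ratio exactly for locally tree-like graphs.

Our first result is a guarantee (see Sect.~\ref{sec:alg}). Let \dl be the variant of \mrg in which a node of degree one is twice as likely to be chosen as any other non-isolated node. We show that \dl has ratio $\frac{31}{48}$ on locally tree-like graphs.

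Our second result is that no degree rule does better (see Sect.~\ref{sec:hard}). The difficulty is that a degree rule sees a lot: by comparing consecutive degree sequences it learns which nodes are adjacent to each matched pair. We construct graphs on which all this information is useless. Our bound does not extend to the \ranking algorithm of~\cite{kvv}, whose second endpoints are correlated. In fact \ranking has ratio at least $0.696$ on locally tree-like graphs and hence beats every degree rule there.

We point out two limits of these results. The guarantee needs large girth, so on general graphs we obtain only the inapproximability bound. Also, we do not determine the best ratio in the larger class of fully randomized priority algorithms studied in~\cite{bp}; see Sect.~\ref{sec:concl}.

\subsection{The Matching Problem and Degree Rules}
Let $\nu(G)$ be the size of a maximum matching of a simple graph~$G$, and let $M$ be the matching found by an algorithm. Unless stated otherwise, degrees refer to the graph on the nodes not yet removed. The \emph{ratio on locally tree-like graphs} of an algorithm is
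\[
\inf_{\Delta}\ \sup_{g}\ \inf_G\ \frac{\E|M|}{\nu(G)},
\]
where $G$ ranges over graphs with at least one edge, maximum degree at most~$\Delta$, and girth at least~$g$.

\begin{definition}
A \emph{degree rule} knows the names of all nodes. In each round it learns the degree of every node and chooses a non-isolated node. This node is matched to a uniformly random neighbor, whose name the rule learns, and both are removed. The choice may be randomized and may depend arbitrarily on everything seen so far. The rule stops when no edge is left.
\end{definition}

\paragraph*{Related Work.}
Deterministic greedy algorithms have been studied in the priority model of Borodin, Nielsen, and Rackoff~\cite{bnr}; see~\cite{bes,bp,bw,pb} for bounds on matching. For \ranking, Mahdian and Yan~\cite{my} proved ratio $0.696$ on bipartite graphs. Derakhshan and Yu~\cite{dy} proved $0.560$ on general graphs and $0.615$ on graphs of odd girth at least~$129$.

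The work closest to ours is~\cite{twz}. From it we take the idea of splitting the value of an edge according to the time at which it is chosen, which builds on~\cite{djk}. That paper also reports an upper bound of $0.646$ for a uniformly random first endpoint when an adversary fixes the preferences for the second. In our bound the second endpoint is random and the first is up to the algorithm. Our graphs extend the idea of~\cite{bp} to disguise degrees by a few high-degree nodes. We also use switchings in the style of McKay~\cite{mck} and a locality argument in the style of Nguyen and Onak~\cite{no}.

\section{The \dl Algorithm}\label{sec:alg}
We run \dl in continuous time. Every node has two independent Poisson clocks of rate one. When its first clock rings, the node becomes the first endpoint if it is unmatched and not isolated. When its second clock rings, it becomes the first endpoint if it is unmatched and has degree one. Each ring carries an independent random order of the node's neighbors, and the first unmatched neighbor in this order is picked.

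\begin{theorem}\label{thm:alg}
For all $\Delta$ and $\varepsilon>0$ there is a $g$ such that \dl achieves $\E|M|\ge(\frac{31}{48}-\varepsilon)\,\nu(G)$ on every graph $G$ of maximum degree at most $\Delta$ and girth at least~$g$.
\end{theorem}

\textbf{Shares.} If an edge is matched at time~$t$, its first endpoint receives the share $a(t)$ and its second endpoint the share $b(t)$, where
\[
a(t)=\min\Big\{\frac13+\frac{e^{3t}}{48},\ \frac12\Big\},\qquad b(t)=1-a(t).
\]
The shares sum to~$|M|$. We have $b(0)=\frac{31}{48}$ and $b/2\le a\le b$. For $t<\ln2$ the derivative is $a'=3a-1=2a-b$, and for $t\ge\ln2$ both shares equal~$\frac12$.

\begin{lemma}\label{lem:bridge}
If $uv$ is a bridge of a finite graph, then the expected shares of $u$ and $v$ sum to at least~$\frac{31}{48}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix an edge $uv$ of a maximum matching. Form $G^*$ from two copies of $G-uv$ by joining $u$ in the first copy to $v$ in the second. Lemma~\ref{lem:bridge} applies to this bridge. A node is matched after time $T$ only if its first clock is silent until~$T$. Hence ignoring the shares paid after time $T$ loses at most $2e^{-T}$.

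The effect of a ring is determined by its random order and by the effects of earlier rings within distance two. Call a sequence of rings a \emph{chain} if its times decrease and are at most~$T$, its first node is within distance one of $\{u,v\}$, and consecutive nodes are within distance two. The expected number of chains with $\ell$ rings is at most
\[
\delta=2\,\big(2T(\Delta^2+1)\big)^{\ell}/\ell!\,.
\]
The rings within distance $2\ell$ of $\{u,v\}$ determine whether such a chain exists. If none exists, they also determine the shares of $u$ and $v$ up to time~$T$. For $g>4\ell+4$ the balls of radius $2\ell+1$ around $\{u,v\}$ in $G$ and $G^*$ are isomorphic. Thus in $G$ the two expected shares sum to at least $\frac{31}{48}-2e^{-T}-2\delta$. Choose first $T$ and then $\ell$ large, and sum over the maximum matching.
\end{proof}

\subsection{The Proof of Lemma~\ref{lem:bridge}}
Call $u$ and $v$ \emph{mates}, and call their other neighbors \emph{outside neighbors}. Run the side of $u$ on its own, with the clocks of $u$ switched off, until some node picks~$u$. We call this event the \emph{hit} on~$u$. Let $D_u(t)$ be the number of unmatched outside neighbors of $u$ in this run. Since $uv$ is a bridge, the real run on this side agrees with it as long as $u$ is unmatched. Almost surely either $u$ is hit or $D_u$ drops to zero. Define $D_v$ and the hit on $v$ in the same way.

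We condition on both auxiliary runs. Only the rings of $u$ and $v$ remain random.

We make one pessimistic change. If a node with at least two outside neighbors picks its mate at time~$t$, we pretend that it picked an outside neighbor. The true total share is then one, while the pretended total is at most $a(t)+b(t)=1$, because no later share exceeds $b(t)$. After this change an unmatched node $w\in\{u,v\}$ acts at the following rates.
\begin{center}
\begin{tabular}{lccc}
 & $D_w\ge2$ & $D_w=1$ & $D_w=0$\\\hline
$\alpha_w$: picks an outside neighbor, mate unmatched & $1$ & $1/2$ & $0$\\
$\mu_w$: picks its unmatched mate & $0$ & $1/2$ & $2$\\
$\omega_w$: picks an outside neighbor, mate matched & $1$ & $2$ & $0$
\end{tabular}
\end{center}
Consider times before the first hit. Let $I(t)$ be the probability that both nodes are unmatched, and let $x_w(t)I(t)$ be the probability that only $w$ is unmatched. Let $\Gamma(t)$ be the expected share paid to $u$ and $v$ so far. Then
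\begin{align*}
I'&=-(\alpha_u+\mu_u+\alpha_v+\mu_v)\,I,\\
x_v'&=\alpha_u+(\alpha_u+\mu_u+\alpha_v+\mu_v-\omega_v)\,x_v,\\
\Gamma'&=\big(\mu_u+\mu_v+a\,(\alpha_u+\alpha_v+\omega_ux_u+\omega_vx_v)\big)\,I,
\end{align*}
and symmetrically for~$x_u$. If $v$ is hit at time~$t$, the expected total share is at least
\[
\Phi_v(t)=\Gamma(t)+b(t)\,(1+x_v(t))\,I(t).
\]
Note that $\Phi_v(0)=\frac{31}{48}$.

\begin{lemma}\label{lem:pot}
Before the first hit, and as long as $D_v\ge1$, the function $\Phi_v$ is nondecreasing, and $x_v(t)\le e^t-1$ holds for $t\le\ln2$. The same is true for~$u$.
\end{lemma}
\begin{proof}
If $D_v\ge1$, then $\alpha_v+\mu_v=1\le\omega_v$. Hence $x_v'\le\max\{1+x_v,\,2x_v\}$, which gives $x_v\le e^t-1\le1$ on $[0,\ln2]$.

Put $r=\alpha_u+\mu_u+\omega_ux_u$. The differential equations give
\[
\Phi_v'/I=a\,r+a\,\mu_v-(b-a)(\alpha_v+\omega_vx_v)-a'(1+x_v).
\]
For $t>\ln2$ this is nonnegative. For $t<\ln2$ we substitute $a'=2a-b$ and obtain
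\[
\Phi_v'/I=\begin{cases}
a\,(r-1-x_v)&\text{if }D_v\ge2,\\
a\,(r-1)+\frac b2-b\,x_v\ \ge\ \frac b2\,(r-2x_v)&\text{if }D_v=1.
\end{cases}
\]
If $D_u=0$, then $r=2$, and both expressions are nonnegative since $x_v\le1$.

So let $D_u\ge1$, and define $\xi(t)=\int_0^t\alpha_v(s)e^{t-s}\,ds$. We claim that $r\ge1+\xi$. If $D_u\ge2$, then $x_u'=\alpha_v+x_u$ has held throughout, so $x_u=\xi$. If $D_u=1$, then $x_u'\ge\alpha_v$ has held throughout, and $e^t\le2$ gives $2x_u\ge\xi$. This proves the claim.

If $D_v\ge2$, then $\xi=e^t-1\ge x_v$ and we are done. Otherwise let $t_1$ be the first time with $D_v=1$. From then on $x_v'=\alpha_u\le1$. Thus
\[
x_v\le e^{t_1}-1+t-t_1,\qquad \xi=e^t-\tfrac12-\tfrac12e^{t-t_1},
\]
and therefore
\[
r-2x_v\ \ge\ \tfrac52+e^t-\tfrac12e^{t-t_1}-2e^{t_1}-2(t-t_1).
\]
The right-hand side decreases in $t$ on $[t_1,\ln2]$. At $t=\ln2$ it equals $\frac92-\frac1y-2y-2\ln\frac2y$ with $y=e^{t_1}\in[1,2]$. This function of $y$ is concave, positive at $y=1$, and zero at $y=2$. Hence it is nonnegative.
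\end{proof}

If a hit occurs, Lemma~\ref{lem:bridge} follows from Lemma~\ref{lem:pot} applied to the node that is hit first. So assume that no hit occurs. Let $T$ be the first time with $D_u=D_v=0$, and say that $D_v$ is the last to vanish.

Suppose $T\le\ln2$. If both nodes are unmatched at time~$T$, they will be matched to each other. So the expected total share is $\Gamma(T)+I(T)$. With $y=e^T\le2$ we have $b\,(1+x_v)\le\frac23y-\frac1{48}y^4\le1$. Hence the total is at least $\Phi_v(T)\ge\frac{31}{48}$.

Suppose $T>\ln2$, and consider the state at time $\ln2$, after which all shares are~$\frac12$. Let $q_w$ be the probability that $w$ gets matched, given that only $w$ is unmatched. Let $p_w$ be the probability that the next event is $w$ picking an outside neighbor, given that both are unmatched. Then $p_u+p_v\le1$, and $p_w\le q_w$ because $\alpha_w\le\omega_w$. Both probabilities vanish if $D_w=0$. Among the nodes with $D_w\ge1$ choose the node $w$ with the smallest~$x_w$. Since $x_w\le1$, the expected future share is at least
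\[
\frac I2\,(2-p_u-p_v+x_uq_u+x_vq_v)\ \ge\ \frac I2\,\big(1+x_w(1-p_u-p_v+q_u+q_v)\big)\ \ge\ \frac I2\,(1+x_w).
\]
The total is therefore at least $\Phi_w(\ln2)\ge\frac{31}{48}$. This proves Lemma~\ref{lem:bridge}.\qed

\section{An Inapproximability Bound for Degree Rules}\label{sec:hard}
\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$ there is a $\Delta$ with the following property. For every degree rule and every $g$ there is a graph $G$ of maximum degree at most $\Delta$ and girth at least $g$ with $\E|M|/\nu(G)\le\frac{31}{48}+\varepsilon$.
\end{theorem}

\begin{corollary}
The best ratio of a degree rule on locally tree-like graphs is exactly~$\frac{31}{48}$. The ratio of \ranking on these graphs is at least~$0.696$.
\end{corollary}
\begin{proof}
The first claim combines Theorems~\ref{thm:alg} and~\ref{thm:hard}. \ranking processes the nodes in one random order and matches each unmatched node to its earliest unmatched neighbor. On bipartite graphs it has ratio at least $0.696$ (see~\cite{my} and the discussion in~\cite{twz}). The bipartite double cover of $G$ has a matching of size $2\nu(G)$ and the same balls as $G$ up to radius $g/2-2$. Apply the chain argument of Theorem~\ref{thm:alg} with one ring per node. It shows that the probabilities that a node is matched in $G$ and in the cover differ by $o(1)$ as $g\to\infty$. Since $G$ has at most $2\Delta\nu(G)$ non-isolated nodes, the claim follows.
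\end{proof}

\subsection{The Hard Distribution}
Let $L$ be a large integer and $n$ a large multiple of~$8L^3$. Put $z_j=1-\frac{j}{2L}$ for $1\le j\le L$. Take nested node sets $U_1\supset\dots\supset U_L$ with $|U_j|=z_j^2n$. We define a random multigraph, using constants $d_1\gg\dots\gg d_{L-1}$ that do not depend on~$n$.
\begin{itemize}
\item The $n/4$ nodes of $U_L$ are \emph{paired} by a perfect matching.
\item For $j<L$, half of the nodes of $U_j\setminus U_{j+1}$ are the \emph{hubs} of layer $j$, and the other half are its \emph{satellites}.
\item For $j<L$, every two distinct nodes of $U_j$, at least one of them a hub of layer~$j$, are joined by an independent Poisson number of \emph{layer-$j$ edges} with mean $d_j/n$.
\end{itemize}
The \emph{classes} are the hubs of each layer, the satellites of each layer, and~$U_L$. Let $G_j(s)$ be the subgraph induced by a uniformly random set of $s|U_j|$ nodes of~$U_j$, with the names assigned at random. Call it \emph{tame} if it is simple and no node has more than $2d_i$ edges of any layer~$i$.

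How should a degree rule behave on $G_1(z_1)$? The graph has a nearly perfect matching, which consists of pairs and of edges between hubs and satellites. But almost all edges belong to layer~1. So the rule first uses up the hubs of layer~1, then those of layer~2, and so on. Suppose that their partners are uniformly random. Then each node of $U_j$ survives until the turn of layer~$j$ with probability about~$z_j$, and about $z_j^2n/(2L)$ hubs of that layer are left. Each paired node survives all layers with probability about~$\frac12$. The matching thus has size about
\[
n\int_{1/2}^1z^2\,dz+\frac14\cdot\frac n8=\frac{31}{48}\cdot\frac n2\,.
\]

We prove by induction over the layers that no rule can do noticeably better. The induction needs slightly more general algorithms. An \emph{extended rule} is a degree rule that may also spend a round on deleting a node of its choice. On multigraphs, degrees count multiplicities, and the second endpoint is found along a uniformly random incident edge.

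\begin{lemma}\label{lem:ind}
There is an absolute constant $C$ such that for all large $L$ one can choose $d_1\ge\dots\ge d_{L-1}\ge L^5$ and $\beta_1,\dots,\beta_L>0$ with the following property. Let $n$ be large, $1\le j\le L$, and $|s-z_j|\le Cj/L^2$. Put
\[
m_j=\frac n{32}+\sum_{i=j}^{L-1}\frac{z_i^2\,n}{2L}+\frac{(C+3)(2L-j)\,n}{L^2}\,.
\]
Say that an extended rule \emph{succeeds} on $G_j(s)$ if the graph is tame and the rule matches more than $m_j$ edges with at most $\beta_jn$ deletions. Then every extended rule succeeds with probability at most $e^{-jn/L^6}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $G=G_1(z_1)$. By concentration for sampling without replacement, the sizes of its classes and the number of its pairs are within $n/L^2$ of their means, except with probability $e^{-\Omega(n/L^4)}$. In each layer, any $n/L^2$ hubs and any $n/L^2$ satellites are joined by an edge, except with probability $L\,4^ne^{-Ln}$. Then the pairs and maximal matchings between hubs and satellites show that $\nu(G)\ge(1-O(1/L))\,n/2$. Moreover, $m_1=(\frac{31}{48}+O(1/L))\,n/2$.

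Now condition on $G$ being tame and having girth at least~$g$. Given the sampled nodes, this is an intersection of decreasing events of the Poisson edges. Each degree bound fails with probability at most $e^{-L^5/3}$. Every cycle contains a Poisson edge, so the expected number of cycles of length $\ell\ge2$ is at most $(1+d_1)^\ell$. By Harris' inequality the condition has probability at least $c\cdot\exp(-2Le^{-L^5/3}n)$, where $c>0$ does not depend on~$n$. This is exponentially larger than $e^{-n/L^6}$.

So under the conditioning, with probability $1-o(1)$, the bound on $\nu(G)$ holds and the rule matches at most $m_1$ edges. Hence some graph in the support has ratio at most $\frac{31}{48}+O(1/L)$. Its maximum degree is at most $1+2\sum_id_i$, which depends only on~$L$.
\end{proof}

\subsection{The Proof of Lemma~\ref{lem:ind}}
We use downward induction on~$j$. The graph $G_L(s)$ consists of disjoint edges, at most $s^2n/8$ in expectation. Their number exceeds $m_L$ with probability $e^{-\Omega(n/L^4)}$, so the case $j=L$ holds with $\beta_L=1$.

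Let $j<L$, and assume that the constants for larger indices are fixed. For large $L$ we have $\frac13\le s\le1-\frac1{4L}$. Let $W$ be the set of layer-$j$ hubs in $G_j(s)$, simply called hubs from now on, and let $X$ be the set of all other nodes. The layer-$j$ edges form the \emph{mask}~$Y$. The remaining edges lie inside $X$ and form the \emph{hidden graph}~$K$. We regard the classes of the nodes as part of~$K$. Given $W$, the mask is independent of~$K$.

Write $d=d_j$, $\lambda=d/n$, and $\beta=\beta_j$, and put
\[
h=1+2\sum_{i>j}d_i,\qquad p=\frac{h+20L}{n},\qquad \zeta=\frac1{4L^6},\qquad \eta=\frac{\zeta}{4L(h+20L)}\,.
\]
In a tame graph, $K$ has maximum degree at most~$h$. Choose $\beta\le\min\{L^{-2},\beta_{j+1}/2\}$ so small that for large~$n$
\begin{equation}\label{eq:beta}
\sum_{i\le4h\beta n}\frac{(pn^2)^i}{i!}\le e^{\zeta n}.
\end{equation}
This is possible because $pn^2$ is linear in~$n$. Finally we choose $d$ large. Below, $o(\cdot)$ refers to $d\to\infty$ with the other constants fixed, uniformly for large~$n$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

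The \emph{phase} consists of the rounds until at most $\beta n$ hubs are left, or until the rule stops. Let $W_t$ and $X_t$ be the parts of $W$ and $X$ that are left after round~$t$. Let $W_*$ and $S$ be the parts left after the phase. The \emph{record} $\tau$ of the phase lists all degree sequences, choices, and second endpoints. Our aim is to show that $\tau$ reveals almost nothing about the induced graph $K[S]$.

\subsubsection{The Course of the Phase}
Except with probability $e^{-\Omega(n/L^4)}$,
\begin{equation}\label{eq:sizes}
\Big||W|-\frac{sz_jn}{2L}\Big|\le\frac{2n}{L^2}\qquad\text{and}\qquad|U_L\setminus X|\ge\frac n{20L}\,.
\end{equation}
Let $e(A,B)$ count the mask edges between $A$ and $B$, where edges inside $A\cap B$ count twice. This is a sum of independent Poisson variables with coefficients at most two and total variance at most $2dn$. By Bernstein's inequality and a union bound, except with probability $e^{-n}$,
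\begin{equation}\label{eq:disc}
\big|e(A,B)-\lambda|A||B|\big|\le6\sqrt d\,n\qquad\text{for all }A\subseteq W,\ B\subseteq W\cup X.
\end{equation}
In particular any $\beta n$ hubs span an edge, so the phase ends with $\beta n-2\le|W_*|\le\beta n$. Since (\ref{eq:disc}) holds for all sets, it also controls nodes that are chosen adaptively.

\begin{lemma}\label{lem:avg}
Assume~(\ref{eq:disc}). Let $v_1,v_2,\dots$ be distinct nodes and $B_1,B_2,\dots$ node sets with $\sum_t|B_t\triangle B_{t+1}|\le2n$. Suppose that all $v_t$ are hubs or that all $B_t$ consist of hubs. Then
\[
\sum_t\big|e(v_t,B_t)-\lambda|B_t|\big|=O(d^{3/4}n).
\]
In particular all but $o(n)$ of the terms are~$o(d)$.
\end{lemma}
\begin{proof}
Split the indices into $O(d^{1/4})$ intervals such that on each interval $B^-\subseteq B_t\subseteq B^+$, where $B^-$ and $B^+$ are the intersection and the union of its sets and $|B^+\setminus B^-|\le d^{-1/4}n$. Let $A$ contain the nodes $v_t$ of one interval whose deviation is positive. Their total deviation is at most $e(A,B^+)-\lambda|A||B^-|\le6\sqrt d\,n+d^{3/4}|A|$. Negative deviations are bounded in the same way. Now sum over the intervals.
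\end{proof}

Assume that the graph is tame, that (\ref{eq:sizes}) and (\ref{eq:disc}) hold, and that there are at most $\beta n$ deletions. We apply Lemma~\ref{lem:avg} to the first endpoints of the phase.

All but $o(n)$ first endpoints in $X$ have at least $\beta d/2$ mask edges, and so pick a hidden edge with probability at most $2h/(\beta d)$. Hence more than $\beta n$ hidden edges are matched in the phase with probability at most $2^n(2h/(\beta d))^{\beta n/2}\le e^{-n}$. Outside this event $|X_t|\ge n/20$ holds throughout, whereas $|W|\le n/L$. Then all but $o(n)$ first endpoints in $W$ pick another hub with probability $O(1/L)$. By a Chernoff bound, only $O(n/L^2)$ rounds match two hubs, except with probability $e^{-\Omega(n/L^2)}$.

Let $\mathcal E$ be the event that the rule succeeds, that (\ref{eq:sizes}) and (\ref{eq:disc}) hold, and that both of these bounds hold. We have shown that the rule succeeds with probability at most $\Pr[\mathcal E]+e^{-\Omega(n/L^4)}$. On $\mathcal E$ the phase removes $|W|\pm O(n/L^2)$ nodes of~$X$. Therefore
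\begin{equation}\label{eq:S}
|S|=sz_j^2n-2|W|\pm O(n/L^2)=sz_{j+1}^2n\pm O(n/L^2).
\end{equation}
From now on we condition on~$W$.

\subsubsection{Switching Hidden Edges into the Mask}
Fix a record $\tau$ that can occur on~$\mathcal E$. Consider a round $t$ that matches a node $x_t\in X$ with a hub~$w_t$, in either order. For $y\in X_t$ let $D_t(y)$ be the amount by which the degree of $y$ drops in this round. With degrees taken at the start of the round, put
\[
c_t=\deg(w_t)-\sum_{y\in X_t}D_t(y),\qquad f_t(y)=\frac{(1+\eta)\,D_t(y)}{\lambda}\,.
\]
Call the round \emph{regular} if $\deg(x_t)\le(1+\eta)c_t$. All other rounds of the phase are irregular. With degrees taken at the end of the phase, put
\[
c_*=\sum_{w\in W_*}\deg(w)-\sum_{y\in S}\deg(y),\qquad f_*(xy)=\frac{\deg(x)\deg(y)}{\lambda\,c_*}\quad\text{for }x,y\in S.
\]
All these quantities depend only on~$\tau$.

Given $K$, let $N_t$ be the multiset of hidden neighbors of $x_t$ in~$X_t$, and let $K_0$ consist of the hidden edges that disappear in irregular rounds. For any multigraph $K'$ on $X$, let $P(\tau\mid K')$ be the probability that the rule produces $\tau$ on $Y+K'$. Here the mask $Y$ is random, and no conditions are imposed on it.

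\begin{lemma}\label{lem:switch}
If $c_*>0$, then
\[
P(\tau\mid K)\ \le\ P(\tau\mid K_0)\cdot\prod_{xy\in K[S]}f_*(xy)\cdot\prod_{t\text{ regular}}\ \prod_{y\in N_t}f_t(y).
\]
\end{lemma}
\begin{proof}
Let $\Psi(H)$ be the probability of $\tau$ on a fixed multigraph~$H$. Let $x,y\in X$ and $w,w'\in W$ be distinct. Suppose that either all four nodes survive the phase, or $x$ and $w$ are matched to each other in a round that $y$ and $w'$ survive. Then
\begin{equation}\label{eq:psi}
\Psi(H+xy+ww')=\Psi(H+xw'+yw).
\end{equation}
Indeed, along $\tau$ the two multigraphs always have the same degrees, and every matched pair has the same multiplicity in both. We combine this with the Poisson identity $\E[Y_e\,\varphi(Y)]=\lambda\,\E[\varphi(Y+e)]$, where $Y_e$ is the multiplicity of the pair $e$ in the mask.

We remove the edges of $K-K_0$ one at a time. Let $K'$ be the current hidden graph and $xy$ the next edge.

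First let $x=x_t$ and $y\in X_t$ for a regular round~$t$, and write $w=w_t$. The total drop of the degrees determines the multiplicity of $xw$. It is one, since $\tau$ can occur on a simple graph. So whenever $\Psi(Y+K')>0$, we have
\[
e(w,W_t)=c_t-1+(\text{number of edges of }K'\text{ between }x\text{ and }X_t)\ \ge\ c_t.
\]
Using (\ref{eq:psi}) we obtain
\begin{align*}
c_t\,P(\tau\mid K')&\le\lambda\sum_{w'\in W_t}\E\,\Psi(Y+ww'+K')
=\lambda\sum_{w'\in W_t}\E\,\Psi(Y+xw'+yw+K'-xy)\\
&=\lambda^{-1}\,\E\big[e(x,W_t)\,Y_{yw}\,\Psi(Y+K'-xy)\big]
\le\lambda^{-1}\deg(x)\,D_t(y)\,P(\tau\mid K'-xy).
\end{align*}
Since the round is regular, removing $xy$ costs a factor of at most $f_t(y)$.

Now let $x,y\in S$. Whenever $\Psi(Y+K')>0$, we have $e(W_*,W_*)=c_*+2|K'[S]|\ge c_*$. The same computation, summed over ordered pairs of distinct nodes $w,w'\in W_*$, gives
\[
c_*\,P(\tau\mid K')\le\lambda^{-1}\deg(x)\deg(y)\,P(\tau\mid K'-xy).\qedhere
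\]
\end{proof}

The factors $f_t(y)$ can be of order~$n$, so we have to average them over~$K$. For a regular round $t$ and $y\in X_t$, let $\pi_t(y)$ be the expected number of hidden edges between $x_t$ and $y$, given the classes of all nodes and the graph $K[X_t]$. This expectation refers to the original distribution of $K$; the record only specifies the nodes.

Let $O_t$ be the set of paired nodes in $X_t$ whose mate is not in~$X_t$. If $x_t$ is a paired node, then by symmetry it is the mate of any given $y\in O_t$ with probability $1/|U_L\setminus X_t|$. All other contributions to $\pi_t$ are Poisson means that depend only on the two classes. So under~(\ref{eq:sizes}) we have $\pi_t\le p$. Moreover, $\pi_t$ is a combination of at most $2L$ indicator functions with coefficients in $[0,p]$, namely those of $O_t$ and of the classes within~$X_t$. Define
\[
Z=\sum_{t\text{ regular}}\ \sum_{y\in X_t}\pi_t(y)\,\big(f_t(y)-1\big).
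\]

\begin{lemma}\label{lem:typ}
For large $d$ the event $\mathcal E$ implies
\begin{equation}\label{eq:typ}
|K_0|\le4h\beta n,\qquad c_*>0,\qquad\prod_{xy\in K[S]}f_*(xy)\le e^{\zeta n},\qquad Z\le\zeta n.
\end{equation}
\end{lemma}
\begin{proof}
We have $c_t\ge e(w_t,W_t)-h$ and $\deg(x_t)\le e(x_t,W_t)+h+1$, and also $\lambda|W_t|\ge\beta d/2$. By Lemma~\ref{lem:avg}, only $o(n)$ rounds that match a node of $X$ with a hub are irregular. Deletions and matched hidden edges remove at most $3\beta n$ further nodes of~$X$. This gives the bound on~$|K_0|$.

Put $\mu=\lambda|W_*|$. By~(\ref{eq:disc}) we have $c_*\ge e(W_*,W_*)-hn\ge(1-o(1))\,\mu^2/\lambda>0$. Hence the logarithm of the product is at most $o(n)+h\sum_{y\in S}|\deg(y)/\mu-1|$. This is $o(n)$ by Lemma~\ref{lem:avg}, applied with all sets equal to~$W_*$.

Finally let $B_t$ be $O_t$, or the part of a fixed class in~$X_t$. Every node enters and leaves $B_t$ at most once, so Lemma~\ref{lem:avg} applies to the hubs~$w_t$. The total drop in $B_t$ is at most $e(w_t,B_t)+h$. Therefore
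\[
\sum_{y\in B_t}\big(f_t(y)-1\big)\le\eta n+\frac2\lambda\Big(\big|e(w_t,B_t)-\lambda|B_t|\big|+h\Big).
\]
The right-hand sides sum to at most $(\eta+o(1))n^2$. Thus $Z\le2Lp\,(\eta+o(1))\,n^2\le\zeta n$.
\end{proof}

\subsubsection{Completing the Induction}
\textbf{The remaining rounds.} Condition on $\tau$ and~$K$. The record restricts the mask edges on $W_*\cup S$ only through their degree sequence. This sequence is the final degree sequence in $\tau$ minus that of $K[S]$. So an extended rule that runs on $K[S]$ can sample these mask edges itself, with the correct distribution, and then simulate the original rule. Whenever the simulation picks a first endpoint, the new rule first decides at random whether a mask edge is used. If so, it deletes the endpoint of that edge in $S$, if there is one. Otherwise it picks the same first endpoint in $K[S]$. If no mask has the required degrees, it acts arbitrarily.

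The satellites of layer $j$ are isolated in~$K$, so this defines an extended rule on $K[S\cap U_{j+1}]$. Let $F_\tau(K)$ be its probability of success in the sense of Lemma~\ref{lem:ind} for the index $j+1$. It depends on $K$ only through the classes and $K[S]$.

On $\mathcal E$ the new rule does succeed. Its graph is tame, and it makes at most $2\beta n\le\beta_{j+1}n$ deletions. All other matched edges contain a hub or are hidden edges matched during the phase. By~(\ref{eq:sizes}) there are at most $|W|+\beta n\le m_j-m_{j+1}$ of them.

Now fix a record satisfying~(\ref{eq:S}), and draw $K$ from its original distribution. Then $S$ is a uniform sample from the $(z_j^2+z_{j+1}^2)n/2$ nodes of $U_j$ that are not hubs. So $K[S\cap U_{j+1}]$ is distributed as $G_{j+1}(s')$, where
\[
s'=s\,\frac{z_{j+1}}{z_j}\pm O(1/L^2)
\]
except with probability $e^{-\Omega(n/L^4)}$. We let $C$ be the constant in this error term. It is absolute, since its derivation used only $\frac13\le s\le1$. Then $|s'-z_{j+1}|\le C(j+1)/L^2$, and the induction hypothesis gives
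\begin{equation}\label{eq:F}
\E_K\,F_\tau(K)\le2e^{-(j+1)n/L^6}.
\end{equation}

\textbf{Summing over records.} Call $(\tau,K)$ \emph{typical} if $K$ is simple, the second inequality of (\ref{eq:sizes}) holds, and (\ref{eq:S}) and (\ref{eq:typ}) hold. Typicality does not involve the mask, and $\mathcal E$ implies it. Hence
\begin{equation}\label{eq:sum}
\Pr[\mathcal E]\le\sum_\tau\E_K\big[\mathbf 1_{\text{typical}}\cdot P(\tau\mid K)\cdot F_\tau(K)\big],
\end{equation}
where $\tau$ ranges over the records that can occur on~$\mathcal E$.

Fix $\tau$ and a simple graph $A$ on~$X$. Reveal the classes and $K[S]$ first. Then go through the removed nodes of $X$ in reverse order of removal, and reveal the edges from each node to those already treated. For a regular round we have
\[
\E\Big[\prod_{y\in N_t}f_t(y)\ \Big|\ \text{classes},\,K[X_t]\Big]\le\exp\Big(\sum_{y\in X_t}\pi_t(y)\big(f_t(y)-1\big)\Big).
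\]
For the Poisson edges this is an equality, and for the edge to the mate it follows from $1+x\le e^x$. For a node removed in an irregular round, the revealed edges equal a prescribed set of $i$ edges with probability at most~$p^i$, provided that the classes satisfy~(\ref{eq:sizes}). Multiplying these bounds in the order of exposure gives
\[
\E\Big[\mathbf 1_{K_0=A}\cdot e^{-Z}\prod_{t\text{ regular}}\ \prod_{y\in N_t}f_t(y)\ \Big|\ \text{classes},\,K[S]\Big]\le p^{|A|}.
\]
We insert Lemma~\ref{lem:switch} into~(\ref{eq:sum}), split according to the value $A$ of~$K_0$, and use~(\ref{eq:typ}). This yields
\[
\Pr[\mathcal E]\le e^{2\zeta n}\sum_{|A|\le4h\beta n}p^{|A|}\sum_\tau P(\tau\mid A)\cdot\E_K\,F_\tau(K).
\]
For each fixed $A$ we have $\sum_\tau P(\tau\mid A)\le1$. By (\ref{eq:beta}) and (\ref{eq:F}) we conclude that
\[
\Pr[\mathcal E]\le2e^{3\zeta n-(j+1)n/L^6}=2e^{-(j+1/4)n/L^6}.
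\]
After adding the term $e^{-\Omega(n/L^4)}$, the probability of success is at most $e^{-jn/L^6}$ for large $L$ and~$n$. This proves Lemma~\ref{lem:ind}.\qed

\section{Conclusion}\label{sec:concl}
On locally tree-like graphs, an optimal degree rule needs to know only which nodes have degree one. Neither the other degrees nor their history improve the worst case ratio. If \dl has ratio $\frac{31}{48}$ also in the presence of short cycles, then Theorem~\ref{thm:hard} is tight for general graphs. We leave this open. Our hard graphs are not bipartite, so the best degree rule for bipartite graphs is also unknown.

Fully randomized priority algorithms may use the names in a neighbor list, and this gives them real additional power. Consider the graph behind the bound $\frac56$ in~\cite{bp}, two triangles joined by an edge, with random names $1,\dots,6$. An algorithm can give top priority to node~$1$ if it has degree three, and second priority to a degree-two neighbor of node~$1$, which it then matches to node~$1$. Its first edge is optimal with probability $\frac13\cdot\frac13+\frac23=\frac79$, and its ratio on this graph is~$\frac{25}{27}$. So that graph yields the bound $\frac56$ for degree rules, but not for all priority algorithms. The difficulty of proving bounds for the whole class is also noted in~\cite{bps}. Its optimal ratio remains open.

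\appendix
\section{A Linear Time Implementation of \dl}
The clocks are needed only for the analysis. We keep one array of all non-isolated nodes and a second array of all nodes of degree one. The first endpoint is read from a uniformly random cell of the two arrays taken together. Every node stores its degree and its positions in the arrays. So it can be appended to an array, or overwritten by the last entry, in constant time.

To find the second endpoint we scan the adjacency list of the first. We then scan the lists of both endpoints and update the degrees and array entries of their unmatched neighbors. Each list is scanned a constant number of times, so the total running time is $O(|V|+|E|)$.
\end{document}
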